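\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xcr}{\mathscr{X}}
\newcommand{\Fcr}{\mathscr{F}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\edr}{\mathrm{e}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{lem}{\textsc{Lemma}}
\newtheorem{prp}{\textsc{Proposition}}
\newtheorem{defi}{\textsc{Definition}}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exe}{\textsc{Example}}

\title{Canonical correlations for gamma random measures\\ via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

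\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Span\`o and Lijoi's characterisation of
canonically correlated pairs of gamma completely random measures through a
random probability kernel. Each finite partition of the space supplies a kernel
that represents the pair on that partition, and compactness yields one that
represents it on all partitions. Jensen's inequality then shows that the pair
has independent increments exactly when the kernel is deterministic. The
original statement also describes the random measure in the representation as
having exchangeable increments. This clause is shown to be false in general, and
the kernels for which it holds are identified.
\end{abstract}

\section{Introduction}

A classical way of describing the dependence between two random vectors with
given margins goes back to Lancaster \cite{Lanc}. Let $\bm X$ and $\bm Y$ have a
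common law on $\R^d$, and let $\{L_{\bm n}:\bm n\in\Z_+^d\}$ be a complete system
of orthogonal polynomials for that law, with squared norms $h_{\bm n}$. The two
vectors are \emph{canonically correlated}, with canonical correlations
$\rho_{\bm n}$, when
\begin{equation}\label{eq:cc}
\E[L_{\bm n}(\bm X)L_{\bm m}(\bm Y)]
=h_{\bm n}\,\rho_{\bm n}\,\delta_{\bm n,\bm m},
\qquad \bm n,\bm m\in\Z_+^d .
\end{equation}
Griffiths \cite{G69} proved that, for one-dimensional gamma margins, the possible
sequences $(\rho_n)$ are the moment sequences of laws on $[0,1]$. An
infinite-dimensional version of the problem was studied by Griffiths and Milne
\cite{GM78} for Poisson processes, and by Span\`o and Lijoi \cite{SL} for gamma
random measures. Our purpose is to give a simple proof of the main result of
\cite{SL}.

Some notation is needed to describe it. Throughout, $\Xc$ is a Polish space with
Borel $\sigma$-algebra $\Xcr$, and $H=cP_0$, where $c>0$ and $P_0$ is a non-atomic
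probability measure on $\Xc$. We write $\Gamma_{\alpha,\beta}$ for the gamma law
with shape $\alpha$ and scale $\beta$, with $\Gamma_{0,\beta}=\delta_0$. A
\emph{completely random measure} (CRM) is a random measure whose values on
disjoint sets are independent, and a \emph{CRM vector} is a pair of random
measures that jointly has this property. A \emph{gamma CRM} $\wt\mu$ with finite
parameter measure $\nu$ is a CRM with $\wt\mu(A)\sim\Gamma_{\nu(A),1}$ for all
$A$. It satisfies
\begin{equation}\label{eq:gamma}
\phi_\nu(f):=\E\big[\edr^{-\wt\mu(f)}\big]
=\exp\Big\{-\int\log(1+f)\,\ddr\nu\Big\}
\end{equation}
whenever $\int\log(1+|f|)\,\ddr\nu<\infty$, with the convention that
$\log y=-\infty$ for $y\le0$. For $\nu=H$, this expression is finite on the class
$\Fcr$ of measurable $f:\Xc\to(-1,\infty)$ with $\log(1+f)\in L^1(H)$. The
non-negative members of $\Fcr$, which suffice to determine laws, form the class
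$\Fcr_+$.

Given two gamma CRMs $\wt\mu_1,\wt\mu_2$ with parameter measure $H$, set
\[
R(f_1,f_2):=\frac{\E\big[\edr^{-\wt\mu_1(f_1)-\wt\mu_2(f_2)}\big]}
{\phi_H(f_1)\,\phi_H(f_2)},
\qquad
\theta:=\frac{f_1f_2}{(1+f_1)(1+f_2)} .
\]
Theorem~4 of \cite{SL} states that the pair is in canonical correlation if and
only if
\begin{equation}\label{eq:rep}
R(f_1,f_2)=\E\big[\edr^{K(\theta)}\big]
\end{equation}
for a random measure $K$ of the following form. There is a random probability
kernel $Q$ from $\Xc$ to $[0,1]$ such that
\begin{equation}\label{eq:K}
K(A)=\int_{A\times[0,1]}z\;\wt\mu(\ddr x,\ddr z),\qquad A\in\Xcr,
\end{equation}
where, given $Q$, $\wt\mu$ is a gamma CRM with parameter measure
$H(\ddr x)Q_x(\ddr z)$. Moreover, the pair is a CRM vector if and only if $Q$ is
deterministic. This is Theorem~\ref{thm:main} below.

The argument in \cite{SL}, the only earlier one we know of, starts from the
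finite-dimensional case and derives a distributional equation relating different
partitions. For CRM vectors, this equation is solved by means of the
stick-breaking representation of the Dirichlet process and a limit along nested
partitions. The measure $K$ is then built from its finite-dimensional laws,
decomposed by a de~Finetti-type theorem, and identified through the Markov--Krein
identity. The decomposition relies on the assertion, also included in the
statement in \cite{SL}, that $K$ has exchangeable increments.
Example~\ref{ex:counter} shows that this assertion is false in general. It is the
only clause that we remove, and Proposition~\ref{prp:exch} says exactly when it
holds.

Of these steps we keep only the finite-dimensional case, and we prove it in full.
The point is that different partitions never need to be related to one another.
The finite-dimensional result already has the form
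\eqref{eq:rep}--\eqref{eq:K}, with $Q_x$ a random point mass that is constant on
each cell. Thus every partition singles out a non-empty closed set of laws for
$Q$. These sets lie in a compact space and decrease under refinement, so they have
a point in common. The compactness used here is a standard fact about Young
measures (see \cite{Balder,CRV}); our contribution is its application to this
problem.

The paper is organised as follows. Section~2 deals with gamma random vectors and
Section~3 proves the characterisation. Section~4, on which that proof does not
depend, constructs a pair for every kernel, extends \eqref{eq:rep} to signed test
functions and discusses exchangeability.

\section{Canonical correlations for gamma random vectors}

Let $\bm X$ and $\bm Y$ both have law $\times_{i=1}^d\Gamma_{\alpha_i,1}$, with all
$\alpha_i>0$. The polynomials in \eqref{eq:cc} are then the products of Laguerre
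polynomials $L_{\bm n}(\bm x)=\prod_iL_{n_i}^{(\alpha_i-1)}(x_i)$. We write
$\bm x^{\bm n}=\prod_ix_i^{n_i}$, $|\bm n|=\sum_in_i$ and
$(\alpha)_n=\Gamma(\alpha+n)/\Gamma(\alpha)$. We use three classical facts
\cite[Chapter~V]{Szego}: the $L_{\bm n}$ form a complete orthogonal system, their
squared norms are $h_{\bm n}=\prod_i(\alpha_i)_{n_i}/n_i!$, and their generating
function is
\[
\prod_{i=1}^d(1+s_i)^{\alpha_i}\edr^{-s_ix_i}
=\sum_{\bm n}L_{\bm n}(\bm x)\,\bm u^{\bm n},
\qquad u_i=\frac{s_i}{1+s_i},\quad \bm s\in\R_+^d .
\]
Since $h_{\bm n}$ grows at most polynomially, this series converges absolutely in
$L^2$. Hence, for $\bm s,\bm t\in\R_+^d$ and $v_i=t_i/(1+t_i)$,
\begin{equation}\label{eq:series}
R(\bm s,\bm t):=
\frac{\E\big[\edr^{-\langle\bm s,\bm X\rangle-\langle\bm t,\bm Y\rangle}\big]}
{\E\big[\edr^{-\langle\bm s,\bm X\rangle}\big]\,
 \E\big[\edr^{-\langle\bm t,\bm Y\rangle}\big]}
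=\sum_{\bm n,\bm m}\E[L_{\bm n}(\bm X)L_{\bm m}(\bm Y)]\,
\bm u^{\bm n}\bm v^{\bm m},
\end{equation}
an absolutely convergent power series in $\bm u,\bm v\in[0,1)^d$.

The next lemma is a form of Griffiths' theorem \cite{G69} and of its multivariate
extension \cite[Theorem~2]{SL}. The device of conditioning on a large value of
$\bm X$ is also used in \cite{SL}. It belongs to a line of work that includes
\cite{SB,TT,GM78}; see \cite{Letac} for a survey.

\begin{lem}\label{lem:finite}
With $\theta_i=u_iv_i$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\bm X$ and $\bm Y$ are canonically correlated.
\item[\rm(b)] There is a random vector $\bm Z$ in $[0,1]^d$ such that
$R(\bm s,\bm t)=\E\big[\prod_i(1-Z_i\theta_i)^{-\alpha_i}\big]$ for all
$\bm s,\bm t\in\R_+^d$.
\item[\rm(c)] $R(\bm s,\bm t)$ is a function of $(\theta_1,\ldots,\theta_d)$ alone.
\end{enumerate}
\end{lem}

\begin{proof}
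Assume (a). The Cauchy--Schwarz inequality gives $|\rho_{\bm n}|\le1$, and
completeness gives
$\E[L_{\bm n}(\bm Y)\mid\bm X]=\rho_{\bm n}L_{\bm n}(\bm X)$. The monomial
$\bm x^{\bm n}$ is a multiple of $L_{\bm n}$ plus a linear combination of the
$L_{\bm m}$ with $|\bm m|<|\bm n|$. Therefore
$\E[\bm Y^{\bm n}\mid\bm X]$ equals $\rho_{\bm n}\bm X^{\bm n}$ plus a polynomial
in $\bm X$ of total degree less than $|\bm n|$, and so
\[
\lim_{k\to\infty}\E\big[(\bm Y/k)^{\bm n}\;\big|\;\bm X\in[k,k+1]^d\big]
=\rho_{\bm n},\qquad\bm n\in\Z_+^d .
\]
Each moment of these conditional laws of $\bm Y/k$ is thus bounded in $k$, so the
laws are tight and every monomial is uniformly integrable under them. A
subsequential limit is the law of a vector $\bm Z\in\R_+^d$ with
$\E[\bm Z^{\bm n}]=\rho_{\bm n}$. As $\E[Z_i^n]\le1$ for all $n$, we have
$Z_i\le1$ almost surely. Now \eqref{eq:series} reads
$R(\bm s,\bm t)=\sum_{\bm n}h_{\bm n}\E[\bm Z^{\bm n}]\bm\theta^{\bm n}$, which is
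(b) by the binomial series.

Clearly (b) implies (c). Assume (c) and fix $\bm r\in[0,1]^d$. Replacing each
$u_i$ by $r_iu_i$ in \eqref{eq:series} has the same effect as replacing each $v_i$
by $r_iv_i$. Comparing coefficients,
$(\bm r^{\bm n}-\bm r^{\bm m})\,\E[L_{\bm n}(\bm X)L_{\bm m}(\bm Y)]=0$. Since
$\bm r$ is arbitrary, (a) follows.
\end{proof}

\section{Canonically correlated gamma CRMs}

We now pass to random measures, adopting the definition of \cite{SL}. Sets of
$H$-measure zero can be left out of it, because both measures vanish almost surely
on any such set.

\begin{defi}
Two gamma CRMs $\wt\mu_1,\wt\mu_2$ with parameter measure $H$ are in canonical
correlation if $(\wt\mu_1(A_i))_{i\le d}$ and $(\wt\mu_2(A_i))_{i\le d}$ satisfy
\eqref{eq:cc} for all $d\ge1$ and all disjoint $A_1,\ldots,A_d\in\Xcr$ with
$\alpha_i=H(A_i)>0$.
\end{defi}

\subsection{Random kernels}

Let $\Gc$ be the set of Borel measures on $\Xc\times[0,1]$ with first marginal $H$,
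under the topology of weak convergence. A random kernel $Q$ defines a random
element
\[
G(\ddr x,\ddr z)=H(\ddr x)\,Q_x(\ddr z)
\]
of $\Gc$. Every random element $G$ of $\Gc$ arises in this way, as one sees by
disintegrating $\P(\ddr\omega)G(\omega;\ddr x,\ddr z)$ with respect to its marginal
$\P\otimes H$. Kernels that agree $H$-almost everywhere are identified, so $Q$ is
\emph{deterministic} when $G$ is almost surely constant.

For measurable $\theta:\Xc\to[0,1)$ put
\[
\Lambda_\theta(G):=-\int_{\Xc\times[0,1]}\log\big(1-z\,\theta(x)\big)\,
G(\ddr x,\ddr z).
\]
If $K$ is as in \eqref{eq:K}, then \eqref{eq:gamma} gives
$\E[\edr^{K(\theta)}\mid G]=\edr^{\Lambda_\theta(G)}$. The representation
\eqref{eq:rep}--\eqref{eq:K} therefore amounts to
\begin{equation}\label{eq:repG}
R(f_1,f_2)=\E\big[\edr^{\Lambda_\theta(G)}\big].
\end{equation}
We need the following standard properties of $\Gc$.

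\begin{lem}\label{lem:G}
The space $\Gc$ is compact and metrisable, and $\Lambda_\theta$ is continuous on
$\Gc$ for every simple $\theta:\Xc\to[0,1)$. Moreover, countably many of the maps
$\Lambda_{a\indic_A}$, with $a\in(0,1)$ and $A\in\Xcr$, separate the points of
$\Gc$.
\end{lem}

\begin{proof}
The set $\Gc$ is weakly closed, and it is tight because $H$ is tight and $[0,1]$ is
compact. The first claim follows from Prokhorov's theorem.

For simple $\theta$, $\Lambda_\theta$ is a finite sum of maps
$G\mapsto G(\indic_A\otimes g)$ with $g\in C[0,1]$. For bounded continuous
$b:\Xc\to\R$ the map $G\mapsto G(b\otimes g)$ is continuous, and
\[
\sup_{G\in\Gc}\,|G(\indic_A\otimes g)-G(b\otimes g)|
\le\|g\|_\infty\,\|\indic_A-b\|_{L^1(H)} .
\]
Such functions $b$ are dense in $L^1(H)$, so $\Lambda_\theta$ is a uniform limit of
continuous maps.

Finally,
$\Lambda_{a\indic_A}(G)=\sum_{n\ge1}(a^n/n)\int z^n\,G(A\times\ddr z)$. Its values
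at rational $a$, together with the total mass $H(A)$, determine the moments of the
measure $G(A\times\cdot)$ on $[0,1]$, and hence that measure. It is enough to let
$A$ range over a countable algebra generating $\Xcr$.
\end{proof}

\subsection{Laplace functional}

The characterisation follows quickly from the two lemmas.

\begin{thm}\label{thm:main}
Let $(\wt\mu_1,\wt\mu_2)$ be a pair of gamma CRMs with parameter measure $H=cP_0$.
\begin{enumerate}
\item[\rm(i)] The pair is in canonical correlation if and only if there is a random
probability kernel $Q$ such that \eqref{eq:rep} holds for all
$f_1,f_2\in\Fcr_+$, with $K$ given by \eqref{eq:K}.
\item[\rm(ii)] Let $Q$ be any such kernel. The pair is a CRM vector if and only if
$Q$ is deterministic.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Suppose \eqref{eq:rep} holds, and take $f_1=\sum_is_i\indic_{A_i}$ and
$f_2=\sum_it_i\indic_{A_i}$ with the $A_i$ disjoint. The right-hand side depends
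only on $(\theta_1,\ldots,\theta_d)$, so the pair is in canonical correlation by
Lemma~\ref{lem:finite}.

Conversely, suppose the pair is in canonical correlation. For a finite Borel
partition $\Ac=\{A_1,\ldots,A_d\}$ of $\Xc$, let $C_\Ac$ be the set of laws of random
elements $G$ of $\Gc$ that satisfy \eqref{eq:repG} for all $f_1,f_2\ge0$ constant on
each $A_i$. By Lemma~\ref{lem:G}, the space of laws on $\Gc$ is weakly compact and
$C_\Ac$ is closed in it.

The set $C_\Ac$ is not empty. Indeed, apply Lemma~\ref{lem:finite}(b) to the cells of
positive measure, put $Z_i=0$ for the other cells, and set
\[
G=\sum_{i=1}^dH(\,\cdot\cap A_i)\otimes\delta_{Z_i}.
\]
Then $\edr^{\Lambda_\theta(G)}=\prod_i(1-Z_i\theta_i)^{-H(A_i)}$, so the law of $G$
belongs to $C_\Ac$.

By definition, $C_{\Ac'}\subset C_\Ac$ if $\Ac'$ refines $\Ac$. Finitely many
partitions have a common refinement, so the sets $C_\Ac$ have the finite
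intersection property. By compactness, some law belongs to all of them. If $G$ has
this law, \eqref{eq:repG} holds for all simple $f_1,f_2\ge0$. For general
$f_1,f_2\in\Fcr_+$, take non-negative simple functions increasing to them. The
corresponding functions $\theta$ increase as well, and \eqref{eq:repG} passes to the
limit, by bounded convergence on the left and monotone convergence on the right.

(ii) If $G$ is constant, \eqref{eq:repG} gives
\begin{equation}\label{eq:extreme}
\E\big[\edr^{-\wt\mu_1(f_1)-\wt\mu_2(f_2)}\big]
=\exp\Big\{-\int\log\big[(1+f_1)(1+f_2)-zf_1f_2\big]\,\ddr G\Big\}.
\end{equation}
This factorises over disjoint subsets of $\Xc$, so the pair is a CRM vector.

Conversely, suppose the pair is a CRM vector. Fix $a\in(0,1)$ and put
$\eta(A)=\Lambda_{a\indic_A}(G)$. Then $\eta$ is additive and
\begin{equation}\label{eq:bound}
0\le\eta(A)\le H(A)\log\frac1{1-a}.
\end{equation}
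By \eqref{eq:repG}, $\E[\edr^{\eta(A)}]=R(s\indic_A,s\indic_A)$, where
$s/(1+s)=\sqrt a$. Let $\ep>0$. As $H$ is non-atomic, \eqref{eq:bound} lets us split
$A$ into finitely many non-random sets $A_i$ with $\eta(A_i)\le\ep$. Independence of
the increments and the inequality $\edr^y\le1+\edr^\ep y$ on $[0,\ep]$ give
\[
\E\big[\edr^{\eta(A)}\big]=\prod_i\E\big[\edr^{\eta(A_i)}\big]
\le\prod_i\big(1+\edr^\ep\,\E[\eta(A_i)]\big)
\le\exp\big\{\edr^\ep\,\E[\eta(A)]\big\}.
\]
Letting $\ep\downarrow0$, we get $\E[\edr^{\eta(A)}]\le\edr^{\E[\eta(A)]}$. This
forces equality in Jensen's inequality, so $\eta(A)$ is almost surely constant. Since
$a$ and $A$ are arbitrary, the last part of Lemma~\ref{lem:G} shows that $G$ is almost
surely constant.
\end{proof}

\begin{rmk}
The argument for (ii) is an elementary variant of the familiar fact that a CRM
without atoms is deterministic \cite{K67}. It is the only step of the proof that
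requires $P_0$ to be non-atomic.
\end{rmk}

\begin{rmk}
The link with Dirichlet means discovered in \cite{SL} is now a consequence of the
theorem. Let $A_1,\ldots,A_d$ be disjoint with $\alpha_i=H(A_i)>0$, and put
$T_i=\wt\mu(A_i\times[0,1])$ and $M_i=K(A_i)/T_i$. A normalised gamma CRM is a
Dirichlet process independent of the total mass. Hence, given $G$, all the $T_i$ and
$M_i$ are independent, $T_i\sim\Gamma_{\alpha_i,1}$, and $M_i$ is the mean of a
Dirichlet process on $[0,1]$ with parameter measure $G(A_i\times\cdot)$. The
coefficient of $\bm\theta^{\bm n}$ in $\E[\exp\sum_i\theta_iT_iM_i]$ is thus
$h_{\bm n}\E[\bm M^{\bm n}]$. Comparison with \eqref{eq:series} gives
$\rho_{\bm n}=\E[M_1^{n_1}\cdots M_d^{n_d}]$.
\end{rmk}

\section{Illustrations and complements}

\subsection{The pair directed by a given kernel}

The bivariate gamma law of Kibble \cite{Kibble} is infinitely divisible \cite{VJ}.
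Writing down its L\'evy measure shows that every kernel occurs in
Theorem~\ref{thm:main}, and that the test functions need not be non-negative.

\begin{prp}\label{prp:exist}
For every random kernel $Q$ there is a pair of gamma CRMs with parameter measure $H$
that satisfies \eqref{eq:rep}--\eqref{eq:K} on $\Fcr_+$. Any such pair satisfies
\eqref{eq:rep} for all $f_1,f_2\in\Fcr$, as an identity in $(0,\infty]$.
\end{prp}

\begin{proof}
We use Campbell's formula \cite[Section~3.2]{K93}. If $N$ is a Poisson process with
$\sigma$-finite intensity $m$ and $\int(1-\edr^{-|g|})\,\ddr m<\infty$, then
$N(|g|)<\infty$ almost surely and
$\E[\edr^{-N(g)}]=\exp\{-\int(1-\edr^{-g})\,\ddr m\}$. The case where the right-hand
side is infinite follows by monotone approximation of the negative part of $g$.

Let $\lambda_b(\ddr y)=y^{-1}\edr^{-y/b}\,\ddr y$ on $(0,\infty)$. Let $\nu_1$ be the
image of $\lambda_1$ under $y\mapsto(y,y)$, and for $z\in[0,1)$ and $b=1-z$ let
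\[
\nu_z=\lambda_b\otimes\delta_0+\delta_0\otimes\lambda_b
+\sum_{n\ge1}\frac{z^n}{n}\,\Gamma_{n,b}\otimes\Gamma_{n,b}.
\]
For $s,t>-1$, $z<1$ and $D=(1+bs)(1+bt)$,
\begin{align*}
\int(1-\edr^{-sy_1-ty_2})\,\nu_z(\ddr\bm y)
&=\log D+\sum_{n\ge1}\frac{z^n}{n}(1-D^{-n})\\
&=\log\frac{D-z}{b}=\log\big[(1+s)(1+t)-zst\big],
\end{align*}
where the value $-\infty$ is allowed. The first and last expressions also agree for
$z=1$.

Given $G$, let $N$ be a Poisson process on $\Xc\times[0,1]\times\R_+^2$ with
intensity $m=G(\ddr x,\ddr z)\nu_z(\ddr\bm y)$, and set
$\wt\mu_j(A)=\int\indic_A(x)\,y_j\,\ddr N$. For $f_1,f_2\in\Fcr$ and
$g=f_1(x)y_1+f_2(x)y_2$, the last display gives
\[
\int(1-\edr^{-|g|})\,\ddr m\le\int\log\big[(1+|f_1|)(1+|f_2|)\big]\,\ddr H<\infty .
\]
By Campbell's formula, \eqref{eq:extreme} holds on $\Fcr$ conditionally on $G$. Taking
$f_1=0$ or $f_2=0$ identifies the margins. Furthermore,
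$\log(1+|\theta|)\le|\log(1+f_1)|+|\log(1+f_2)|$ is $H$-integrable, so
\eqref{eq:gamma} applies to the function $-z\theta(x)$ with $\nu=G$. It shows that the
right-hand side of \eqref{eq:extreme} is
$\phi_H(f_1)\phi_H(f_2)\,\E[\edr^{K(\theta)}\mid G]$. Averaging over $G$ gives
\eqref{eq:rep} on $\Fcr$. Any other pair satisfying \eqref{eq:rep} on $\Fcr_+$ has the
same law as this one.
\end{proof}

\subsection{$Q_x$ constant in $x$, and exchangeable increments}

In \cite{SL}, $K$ is said to have exchangeable increments when
$(K(A_1),\ldots,K(A_d))$ is exchangeable for all disjoint sets of equal
$P_0$-measure. By \eqref{eq:K}, the increments of $K$ are always conditionally
independent given $Q$. They need not be exchangeable.

\begin{exe}\label{ex:counter}
Take $A$ with $P_0(A)=1/2$. Let $\wt\mu_2$ agree with $\wt\mu_1$ on $A$, and with an
independent copy of $\wt\mu_1$ on $A^c$. Then \eqref{eq:extreme} holds with
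$Q_x=\delta_{\indic_A(x)}$, so the pair is in canonical correlation. Let $K$ be any
random measure satisfying \eqref{eq:rep}. The choices $f_1=f_2=\indic_A$ and
$f_1=f_2=\indic_{A^c}$ give
\[
\E\big[\edr^{K(A)/4}\big]=(4/3)^{c/2},\qquad \E\big[\edr^{K(A^c)/4}\big]=1 .
\]
Thus $K(A)$ and $K(A^c)$ have different laws, although $P_0(A)=P_0(A^c)$.
\end{exe}

Dependence of $Q_x$ on $x$ is precisely the obstruction.

\begin{prp}\label{prp:exch}
The measure $K$ in \eqref{eq:K} has exchangeable increments if and only if
$G=H\otimes q$ almost surely, for some random probability measure $q$ on $[0,1]$.
\end{prp}

\begin{proof}
If $G=H\otimes q$, the values of $K$ on disjoint sets of equal measure are independent
and identically distributed given $q$.

For the converse, fix $a$ and define $\eta$ as in the proof of
Theorem~\ref{thm:main}, so that $\E[\edr^{\eta(C)}]=\E[\edr^{aK(C)}]$ for
$C\in\Xcr$. Let $A$ and $B$ be disjoint sets of equal measure, and split them into
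parts $A_1,\ldots,A_n$ and $B_1,\ldots,B_n$, all of the same measure. By
exchangeability, $K(C)$ has the same law for all $2^n$ sets $C=\bigcup_iC_i$ with
$C_i\in\{A_i,B_i\}$. Averaging over these sets,
\[
\E\big[\edr^{\eta(A)}\big]=\E\big[\edr^{\eta(B)}\big]
=\E\bigg[\prod_{i=1}^n\frac{\edr^{\eta(A_i)}+\edr^{\eta(B_i)}}2\bigg].
\]
By \eqref{eq:bound}, the $i$-th factor is
$\exp\{(\eta(A_i)+\eta(B_i))/2+O(n^{-2})\}$, uniformly in $i$ and $G$. Letting
$n\to\infty$, the common value is $\E[\edr^{(\eta(A)+\eta(B))/2}]$. Therefore
$\E[(\edr^{\eta(A)/2}-\edr^{\eta(B)/2})^2]=0$, that is, $\eta(A)=\eta(B)$ almost
surely.

Splitting $A$ and $A^c$ into parts of equal measure, we obtain
$\eta(A)=P_0(A)\,\eta(\Xc)$ almost surely whenever $P_0(A)$ is rational. By
\eqref{eq:bound} this extends to every $A$. With $q=G(\Xc\times\cdot)/c$, the identity
reads $\Lambda_{a\indic_A}(G)=\Lambda_{a\indic_A}(H\otimes q)$, and
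Lemma~\ref{lem:G} gives $G=H\otimes q$ almost surely.
\end{proof}

\end{document}
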